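\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcr}{\overline{\mathrm{cr}}}
\newcommand{\Val}{\mathrm{Val}}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\title{Approximating the rectilinear crossing number to within $n^4/\sqrt{\log n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rectilinear crossing number} $\lcr(G)$ is the least number of crossings with which a graph $G$ can be drawn using straight segments. Fox, Pach, and Suk showed how to draw an $n$-vertex graph in nearly quadratic time with $\lcr(G)+O(n^4/(\log\log n)^{\delta})$ crossings, for a small constant $\delta>0$.

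We give a deterministic $n^2\log^{O(1)}n$-time algorithm whose drawing has $\lcr(G)+O(n^4/\sqrt{\log n})$ crossings. We also show that no polynomial-time algorithm achieves an exponent larger than $1/2$, unless 3SAT with $m$ clauses can be solved in time $2^{O(m^{1-\delta})}$ for some $\delta>0$.
\end{abstract}

\section{Introduction}

In a \emph{straight-line drawing} of a graph $G$, the vertices are points of the plane, no three on a line, and the edges are the segments between them. The smallest number of crossing pairs of edges in such a drawing is the \emph{rectilinear crossing number} $\lcr(G)$. Computing it is NP-hard \cite{B}, and to our knowledge even the limit of $\lcr(K_n)/n^4$ has not been determined. The survey of Schaefer \cite{S} describes the history of the subject.

For dense graphs, good approximations can nevertheless be found. Fox, Pach, and Suk \cite{FPS} gave a deterministic $n^{2+o(1)}$-time algorithm that draws an $n$-vertex graph $G$ with $\lcr(G)+O(n^4/(\log\log n)^\delta)$ crossings, where $\delta>0$ is a small constant. Sol\'e-Pi \cite{SP} obtained an error term of the same form for the ordinary crossing number. The algorithm of \cite{FPS} computes a Frieze--Kannan regular partition \cite{FK} and draws the reduced graph by exhaustive search. Each of these steps costs an exponential, and this remains so with the faster regularity algorithm of Fox, Lov\'asz, and Zhao \cite{FLZ}. Recently, Dorfer et al.~\cite{DHK} gave approximation schemes for dense order type problems, by combining semialgebraic regularity with algorithms for dense constraint satisfaction. We know of no earlier improvement of the error term in \cite{FPS}, and of no earlier lower bound on its rate of decay. Our main result is as follows.

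\begin{theorem}\label{main}
Given an $n$-vertex graph $G$ and $0<\eps<1$, one can deterministically construct a straight-line drawing of $G$ with at most $\lcr(G)+\eps n^4$ crossing pairs of edges, in time
$$\eps^{-O(1)}n^2\log^{O(1)}n+2^{O(1/\eps^2)}.$$
In particular, a drawing with $\lcr(G)+O(n^4/\sqrt{\log n})$ crossing pairs can be constructed in time $n^2\log^{O(1)}n$.
\end{theorem}

By the Crossing Lemma \cite{ACNS,L}, a graph with $pn^2\ge 4n$ edges has $\lcr(G)\ge p^3n^4/64$. This gives a multiplicative guarantee.

\begin{corollary}
For graphs with $pn^2\ge 4n$ edges, the algorithm has approximation ratio $1+O(p^{-3}/\sqrt{\log n})$. The ratio is $1+o(1)$ if $p(\log n)^{1/6}\to\infty$.
\end{corollary}

Our second theorem is a reduction in which $1/\eps^2$ is linear in the size of a formula.

\begin{theorem}\label{hard}
For every $0<\gamma<1$ there are $c,C>0$ and a deterministic algorithm with the following property. Given a 3-CNF formula $\Phi$ with $m\ge C$ clauses and an integer $n\ge m^C$, it constructs in time $n^{O(1)}$ an integer $\tau$ and a graph $G$ with $n$ vertices and at least $n^2/5$ edges, such that
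\begin{enumerate}
\item if $\Phi$ is satisfiable, then $\lcr(G)\le\frac14\lcr(K_n)-\tau-cn^4/\sqrt m$;
\item if at most $(1-\gamma)m$ clauses can be satisfied simultaneously, then $\lcr(G)\ge\frac14\lcr(K_n)-\tau+cn^4/\sqrt m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{opt}
Suppose that a deterministic polynomial-time algorithm estimates $\lcr(G)$ to within $\eps(n)n^4$ for all graphs with $n$ vertices and at least $n^2/5$ edges.
\begin{enumerate}
\item[(i)] If $\eps(n)=O((\log n)^{-1/2-\delta})$ for some $\delta>0$, then 3SAT with $m$ clauses can be solved in time $2^{O(m^{1-\delta'})}$ for some $\delta'>0$.
\item[(ii)] If $\eps(n)=o(1/\sqrt{\log n})$, then for all $\gamma,\beta>0$, the two cases of Theorem \ref{hard} can be distinguished in time $O(2^{\beta m})$.
\end{enumerate}
\end{corollary}

By (i), the exponent $1/2$ in Theorem \ref{main} is optimal under a hypothesis weaker than the exponential time hypothesis. See Brunner et al.~\cite{SH} for the case for working with such weaker hypotheses. We state (ii) only as an implication, and do not assert that its conclusion is false. For free games, a lower bound with nearly quadratic dependence on $1/\eps$ was recently obtained by Golowich \cite{Go}.

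\medskip
\noindent\textbf{Organization.} Section \ref{geom} introduces a fractional version of drawings and shows that about $1/\eps$ points determine enough positions for all vertices. Section \ref{reg} proves a weak regularity lemma in a norm adapted to crossings. Theorem \ref{main} is proved in Section \ref{alg}, and Theorem \ref{hard} and Corollary \ref{opt} in Section \ref{lower}.

Logarithms are binary. Norms and inner products of functions on a finite probability space are taken with respect to its measure, and $\|\cdot\|$ is the $L_2$ norm.

\section{Placements and line arrangements}\label{geom}

Let $\kappa(p,q,p',q')$ be $1$ if the closed, possibly degenerate, segments $pq$ and $p'q'$ meet, and $0$ otherwise. If $s=(p',q')$, we also write $\kappa(p,q,s)$. Let $\cW$ be the family of intersections of at most three closed half-planes. The set
$$W(q,s)=\{p:\kappa(p,q,s)=1\}$$
is the whole plane, a ray, or the shadow cast by $s$ from $q$. So it belongs to $\cW$.

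We use three facts about families of bounded VC-dimension, such as families of semialgebraic sets of bounded complexity. Let $\mu$ be a finitely supported probability measure and let $0<\delta\le1$.
\begin{enumerate}
\item[(V1)] Some $O(\delta^{-1}\log(2/\delta))$ points of the support meet every member of measure greater than $\delta$ \cite{HW}.
\item[(V2)] The indicator functions of the members have a $\delta$-net in $L_2(\mu)$ of size $(2/\delta)^{O(1)}$ \cite{Du}.
\item[(V3)] The uniform measure on some multiset of $O(\delta^{-2+c})$ points of the support is within $\delta$ of $\mu$ on every member, where $c>0$ depends only on the VC-dimension \cite{MWW}.
\end{enumerate}
We also use the following consequence of the work of Basu, Pollack, and Roy \cite{BPR}.
\begin{enumerate}
\item[(R)] Given $m^{O(1)}$ integer polynomials in $O(m)$ variables, with bounded degrees and coefficients, one can list in time $2^{O(m\log m)}$ rational points that realize all their realizable sign patterns without zeros.
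\end{enumerate}

A \emph{weighted graph} is a finite probability space $V$ with a symmetric function $A:V^2\to[0,1]$. An ordinary graph is identified with its adjacency matrix and given the uniform measure. A \emph{placement} $\sigma$ assigns to each $v\in V$ a finitely supported distribution $\sigma_v$ on $\RR^2$. We write $(v,p)\sim\sigma$ if $v$ is a random vertex and $p\sim\sigma_v$. For real functions $A,A'$ on $V^2$, put
$$[A,A']_\sigma=\EE\, A(u,v)A'(u',v')\kappa(p,q,p',q'),$$
where $(u,p),(v,q),(u',p'),(v',q')\sim\sigma$ are independent. This is a symmetric bilinear form. Define
$$F(A,\sigma)=[A,A]_\sigma,\qquad F(A)=\inf_\sigma F(A,\sigma).$$
Splitting a vertex into twins does not change $F(A)$. Changing the measure on $V$ by $\delta$ in total variation changes each $F(A,\sigma)$ by at most $4\delta$. We will also use
$$\lambda_\sigma(p,q)=\EE_{u,v}A(u,v)\sigma_u(p)\sigma_v(q),\qquad d_\sigma(s)=\sum_{p,q}\lambda_\sigma(p,q)\kappa(p,q,s),$$
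so that $F(A,\sigma)=\sum_s\lambda_\sigma(s)d_\sigma(s)$.

A \emph{frame} is a set $P$ of at least three points, finite in number, whose coordinates are algebraically independent. A placement \emph{fills} $P$ if, for $(v,p)\sim\sigma$, the point $p$ is uniform on $P$.

\begin{lemma}\label{relax}
(a) The infimum $F(A)$ is approached by placements that fill frames, and these frames may be taken arbitrarily large.

(b) Every $n$-vertex graph satisfies $F(G)=8\lcr(G)/n^4+O(1/n)$. From a placement $\sigma$ of $G$ supported on $K$ rational points, one can compute a drawing with at most $(F(G,\sigma)+O(1/n))n^4/8$ crossing pairs. This takes $K^{O(1)}n^2$ arithmetic operations on the probabilities and $K^{O(1)}n$ on the coordinates.
\end{lemma}

\begin{proof}
(a) Replace each point used by $\sigma$ with a tiny cluster, of size nearly proportional to its total mass, so that the clusters together form a frame. Disjoint closed segments stay disjoint under small perturbations. Hence, as the clusters grow, $F$ increases by at most $o(1)$.

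(b) A drawing is a placement in which each crossing pair is counted eight times. Four random vertices are distinct with probability at least $1-6/n$. So $F(G)\le 8\lcr(G)/n^4+6/n$.

Conversely, given $\sigma$, treat the vertices one at a time. Replace $\sigma_u$ by the point mass at that one of the $K$ points $p$ which minimizes $\EE_{(v,q)\sim\sigma}A(u,v)d_\sigma(p,q)$. The first-order change of the quartic form $F$ is nonpositive, and the other terms are $O(1/n^2)$. Choosing $p$ and updating $\lambda_\sigma$ and $d_\sigma$ takes $O(nK+K^4)$ operations. In the end, vertex $i$ is at a point $p_i$, and $F$ has grown by at most $O(1/n)$.

Move $p_i$ to $p_i+\eta(i,i^2)$. Every orientation determinant is a quadratic polynomial in $\eta$ with nonzero leading coefficient. If the coordinates have $b$ bits, a suitable $\eta=2^{-O(b+\log n)}$ therefore leaves no three vertices collinear and keeps disjoint segments disjoint.
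\end{proof}

For a set $Q$ of at least three points in general position, consider the arrangement of all lines spanned by $Q$. Its \emph{cells} are the open two-dimensional faces. Let $\Omega(Q)$ be its vertex set, so that $Q\subset\Omega(Q)$ and $|\Omega(Q)|\le|Q|^4$. The next lemma is a variant of Matou\v{s}ek's test set lemma \cite{Ma}.

\begin{lemma}\label{zone}
For every frame $P$ and $0<\delta\le1/2$, there is $Q_0\subset P$ with $3\le|Q_0|=O(\delta^{-1}\log(1/\delta))$ such that the following holds whenever $Q_0\subset Q\subset P$. For every line, the cells whose closures meet it contain at most $\delta|P|$ points of $P$ in total.
\end{lemma}

\begin{proof}
For affine functions $\ell_1,\ell_2,\ell_3$, let $R$ be the set of points at which two of them have strictly opposite signs. By (V1), choose $Q_0$ to meet every such set that contains more than $\delta|P|/2$ points of $P$.

Let $\ell$ be a nonconstant affine function. For each $q\in Q$ choose a sign $e_q$ with $e_q\ell(q)\ge0$. The affine functions $\ell'$ with $e_q\ell'(q)\ge0$ for all $q\in Q$ form a pointed cone in $\RR^3$, and each of its extreme rays vanishes at two points of $Q$. By Carath\'eodory's theorem, $\ell$ is a positive combination of three extreme rays $\ell_1,\ell_2,\ell_3$, not necessarily distinct. Their set $R$ misses $Q$, so it contains at most $\delta|P|/2$ points of $P$.

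On a cell, each $\ell_i$ has a constant nonzero sign. If $\ell$ vanishes somewhere on the cell, these signs are not all equal, so the cell lies in $R$. Finally, a cell whose closure meets a line is itself met by one of two nearby parallel lines.
\end{proof}

For such a set $Q$, define a \emph{rounding map} $\pi:P\to\Omega(Q)$ by fixing the points of $Q$ and sending every other point to a vertex of its cell. If $W\in\cW$ contains exactly one of $p$ and $\pi p$, the segment between them meets one of the at most three lines defining $W$. So, for $p$ uniform on $P$,
\begin{equation}\label{round1}
\Pr[1_W(p)\ne1_W(\pi p)]\le3\delta\qquad\text{for all }W\in\cW.
\end{equation}
Rounding four independent uniform points one at a time, we obtain
\begin{equation}\label{round4}
\Pr[\kappa(p_1,p_2,p_3,p_4)\ne\kappa(\pi p_1,\pi p_2,\pi p_3,\pi p_4)]\le12\delta.
\end{equation}

\section{The $2\to k$ norm and a weak regularity lemma}\label{reg}

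Call a finite subset of the unit ball of a Euclidean space \emph{small} if, for every $0<\delta\le1$, it contains a $\delta$-net of size at most $(2/\delta)^D$. Here $D$ is an absolute constant large enough for (V2) to hold for $\cW$. For a placement $\sigma$, the functions $\sigma^W(v)=\sigma_v(W)$, $W\in\cW$, form a small set, since
$$\|\sigma^W-\sigma^{W'}\|^2\le\EE_v\sigma_v(W\triangle W').$$

Fix once and for all an even integer $k\ge\max(4D,200)$. Rosenthal's inequality \cite{Ro} states that independent centered random variables satisfy
\begin{equation}\label{ros}
\Big\|\sum X_i\Big\|_k=O\Big(\big(\textstyle\sum\EE X_i^2\big)^{1/2}+\big(\sum\EE X_i^k\big)^{1/k}\Big).
\end{equation}
As $k$ is even, $k$-wise independence suffices. The same is true of Khintchine's inequality for the $k$th moment. We obtain $k$-wise independent variables as values of a random polynomial of degree less than $k$ over a field of characteristic two. The following is the standard chaining argument (see \cite{Du}).

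\begin{lemma}\label{chain}
Let $\mathcal F$ be small, and let $Z$ be a random vector with $\|\langle Z,f\rangle\|_k\le\eta\|f\|$ for all vectors $f$. Then $\EE\max_{f\in\mathcal F}|\langle Z,f\rangle|=O(\eta)$. If $\rho_jf$ denotes a nearest point to $f$ in the $2^{-j}$-net of $\mathcal F$, then also
$$\EE\max_{f\in\mathcal F}|\langle Z,f-\rho_jf\rangle|=O(\eta2^{-j/2}).$$
\end{lemma}

\begin{proof}
The expected maximum of $N$ nonnegative variables is at most $N^{1/k}$ times their largest $L_k$ norm. There are at most $2^{2D(i+2)}$ vectors $\rho_{i+1}f-\rho_if$, each of norm at most $2^{1-i}$. So $\EE\max_f|\langle Z,\rho_{i+1}f-\rho_if\rangle|=O(\eta2^{-i/2})$. Summing over $i\ge j$ gives the second claim. The first follows by taking $j=0$.
\end{proof}

We view $R:V^2\to\RR$ as the operator $(Rf)(u)=\EE_vR(u,v)f(v)$, and put $\|R\|_{2\to k}=\max_{\|f\|\le1}\|Rf\|_k$. If every row of $R$ has $L_2$ norm at most $1$, then $\|Rf\|_\infty\le\|f\|$, and hence
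\begin{equation}\label{interp}
\|R\|_{2\to k}\le\|R\|_{2\to2}^{2/k}.
\end{equation}

\begin{lemma}\label{count}
For all $R,A':V^2\to\RR$ and every placement $\sigma$,
$$|[R^{\top},A']_\sigma|=|[R,A']_\sigma|=O(\|R\|_{2\to k}\|A'\|_\infty).$$
In particular, weighted graphs $A,A'$ satisfy $|F(A,\sigma)-F(A',\sigma)|=O(\|A-A'\|_{2\to k})$.
\end{lemma}

\begin{proof}
The first equality follows from the symmetry of $\kappa$. For a fixed segment $s$,
$$|\EE\,R(u,v)\kappa(p,q,s)|\le\EE_u\max_{W\in\cW}|\langle R(u,\cdot),\sigma^W\rangle|.$$
Apply Lemma \ref{chain} to the random row $Z=R(u,\cdot)$, and average over $s$. For the last claim, use $F(A,\sigma)-F(A',\sigma)=[A-A',A+A']_\sigma$.
\end{proof}

We need one more known result, stated here in our normalization.

\begin{theorem}[Fox, Lov\'asz, and Zhao \cite{FLZ}]\label{flz}
Given $A\in[-1,1]^{n\times n}$ and $\eta>0$, one can deterministically find, in time $\eta^{-O(1)}n^2$, a matrix $A'=\sum_{i=1}^{r}c_i1_{S_i}1_{T_i}^\top$ with $r=O(\eta^{-16})$ and $c_i=\pm\eta^8/300$, such that $\|A-A'\|_{2\to2}\le\eta$ and every row of $A-A'$ has $L_2$ norm at most $1$.
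\end{theorem}

The sets in this theorem may have $2^{\Theta(r)}$ atoms, which is too many. We instead classify vertices by quantized random projections. Related ideas appear in the work of Jacques \cite{Ja}, Eldan \cite{El}, and Boedihardjo, Strohmer, and Vershynin \cite{BSV}.

\begin{lemma}\label{weak}
Let $A$ be the adjacency matrix of a graph on an $n$-element set $V$, let $\eps=2^{-J}\ge1/n$, and let $t=\eps^{-2}$. In time $\eps^{-O(1)}n^2\log^{O(1)}n$, one can construct a set $S$ of size $\eps^{-O(1)}$ and a partition of $V\times S$ into $2^{O(t)}$ parts, such that
$$\|\tilde A-\cE\tilde A\|_{2\to k}=O(\eps).$$
Here $\tilde A((u,\omega),(v,\omega'))=A(u,v)$, and $\cE$ is the operator that averages over the parts.
\end{lemma}

\begin{proof}
Apply Theorem \ref{flz} with $\eta=\eps^{k/2}$. By (\ref{interp}), $\|A-A'\|_{2\to k}\le\eps$. The rows of $A'$ have norm at most $2$. Use Gram--Schmidt to compute a rational orthogonal basis $e_1,\dots,e_{r'}$ of the span of the $1_{T_i}$, scaled so that $1\le\|e_i\|\le2$. Let $x_u\in\RR^{r'}$ be the vector $(\langle A'(u,\cdot),e_i\rangle)_i$, rounded to multiples of $1/b$, where $b$ is the least power of two with $b\ge r/\eps$. Write $|\cdot|$ for the ordinary Euclidean norm. Then $|x_u|\le5$. Moreover, if $\|f\|\le1$, the vector $\theta=(\langle f,e_i\rangle/\|e_i\|^2)_i$ satisfies
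\begin{equation}\label{coords}
|\theta|\le1\qquad\text{and}\qquad|(A'f)(u)-x_u\cdot\theta|\le\eps\quad\text{for all }u.
\end{equation}

Let $g\in\{\pm1\}^{r'}$ have $2k$-wise independent uniform entries, and let $\zeta$ be independent and uniform on $\{0,1/b,\dots,(b-1)/b\}$. Take $t$ copies $(g_i,\zeta_i)$ of this pair that are $k$-wise independent. All of this can be done on a uniform sample space $S$ of size $\eps^{-O(1)}$. For $u\in V$ and $\omega\in S$, put
$$y_i=\lfloor x_u\cdot g_i+\zeta_i\rfloor,\qquad\hat x=\frac1t\sum_{i=1}^ty_ig_i.$$

Fix $u$. We have $\EE[y_i\mid g_i]=x_u\cdot g_i$, so $\EE\,y_ig_i=x_u$. By Khintchine's inequality, $y_i$ and $g_i\cdot\theta$ have bounded $L_{2k}$ norms. Hence (\ref{ros}) gives
$$\|(\hat x-x_u)\cdot\theta\|_k=O(t^{-1/2})=O(\eps).$$
Applied to the centered variables $|y_i|-\EE|y_i|$, it also shows that $\Pr[\sum|y_i|>C_1t]=O(\eps^k)$ for a suitable constant $C_1$.

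Put all pairs $(u,\omega)$ with $\sum|y_i|>C_1t$ into one part, and redefine $\hat x=0$ there. The displayed bound remains valid. Partition the other pairs according to $(\omega,y_1,\dots,y_t)$. There are $2^{O(t)}$ integer vectors with $\sum|y_i|\le C_1t$, so there are $2^{O(t)}$ parts. The vector $\hat x$ is constant on each part.

Now let $\tilde f$ be a function on $V\times S$ with $\|\tilde f\|\le1$, and let $f$ be its average over $S$. Then $(\tilde A\tilde f)(u,\omega)=(Af)(u)$. By (\ref{coords}), this function is within $O(\eps)$ of $\hat x\cdot\theta$ in $L_k(V\times S)$. The operator $I-\cE$ annihilates $\hat x\cdot\theta$ and has norm at most $2$ on $L_k$. The lemma follows.
\end{proof}

The \emph{reduced graph} $A^\circ$ has the parts as its vertices, with their natural measure. The weight of a pair of parts is the average of $\tilde A$ over that pair. Thus $\cE\tilde A\cE$ arises from $A^\circ$ by splitting vertices into twins. With $R=\tilde A-\cE\tilde A$, we have
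$$\tilde A-\cE\tilde A\cE=R+(R\cE)^\top,\qquad\|R\cE\|_{2\to k}\le\|R\|_{2\to k}.$$
So Lemmas \ref{count} and \ref{weak} show that, for every placement $\sigma$ of $V\times S$,
\begin{equation}\label{reduced}
|F(\tilde A,\sigma)-F(\cE\tilde A\cE,\sigma)|=O(\eps).
\end{equation}
In particular, $F(A^\circ)=F(G)+O(\eps)$.

\section{Proof of Theorem \ref{main}}\label{alg}

We first give an algorithm with polynomial, rather than quadratic, dependence on the number of vertices. Following Arora, Karger, and Karpinski \cite{AKK}, it guesses the positions of a sample of vertices and then solves a linear program. Guessing $\eps^{-2}$ positions to full precision would put an extra factor $\log(1/\eps)$ into the exponent. As in multilevel Monte Carlo methods \cite{Gi}, we therefore use smaller samples at finer scales.

\begin{lemma}\label{search}
Let $A$ be a weighted graph on $M$ vertices, given by rational numbers of $b$ bits. Let $\eps=2^{-J}$ and $t=\eps^{-2}$. In time $2^{O(t)}(Mb)^{O(1)}$, one can find a placement $\sigma$, supported on $\eps^{-O(1)}$ rational points with $2^{O(t)}$ bits, such that $F(A,\sigma)\le F(A)+O(\eps)$.
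\end{lemma}

\begin{proof}
After rounding the vertex weights and splitting vertices, we may assume that the measure is uniform and that $M\ge t$ is a power of two. Let $\sigma^0$ be a placement that fills a large frame $P$ and has $F(A,\sigma^0)\le F(A)+\eps$.

\smallskip
\emph{Guessing the points.} Apply Lemma \ref{zone} with $\delta=2^{-j}$ for $j=1,\dots,J$. Taking unions and adding points, we get sets $Q_1\subset\dots\subset Q_J\subset P$ of prescribed sizes $|Q_j|=O(j2^j)$, with rounding maps $\pi_j:P\to\Omega_j=\Omega(Q_j)$. Write $\Omega=\Omega_J$. Let $\sigma^*$ be the image of $\sigma^0$ under $\pi_J$. By (\ref{round4}), $F(A,\sigma^*)\le F(A)+13\eps$.

Put $m=|Q_J|$. Index the points of $\Omega$ by pairs of spanned lines. Their coordinates are rational functions of bounded degree in the $2m$ coordinates of $Q_J$. So the values of $\kappa$ on $\Omega^4$ are determined by the signs of $m^{O(1)}$ polynomials of bounded degree, among which we include the denominators. Discard those that vanish identically. The others are nonzero at $Q_J$, because $P$ is a frame.

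By (R), in time $2^{O(m\log m)}\le2^{O(t)}$ we can list rational configurations, one of which gives the same function $\kappa$ on the index set as $Q_J$ does. We try all of them. The rest of the algorithm uses only the index sets of the $\Omega_j$ and this function.

\smallskip
\emph{Guessing the neighborhoods.} For $v\in V$ and $W=W(q,s)$ with $(q,s)\in\Omega^3$, define
$$h_\sigma(v,W)=\EE_{(u,p)\sim\sigma}A(u,v)1_W(p).$$
We claim that one can list $M^k2^{O(t)}$ functions $h$, one of which satisfies
\begin{equation}\label{guessh}
\EE_v\max_W|h(v,W)-h_{\sigma^*}(v,W)|\le C_2\eps,
\end{equation}
where $C_2$ is an absolute constant.

Let $\Delta_{1,W}=1_W\circ\pi_1$, and let $\Delta_{j,W}=1_W\circ\pi_j-1_W\circ\pi_{j-1}$ for $j\ge2$. Their sum over $j\le J$ is $1_W\circ\pi_J$. By (\ref{round1}), $\Delta_{j,W}$ vanishes outside a $9\cdot2^{-j}$ fraction of $P$. It is determined by $W\cap\Omega_j$, so for fixed $j$ there are only $O(|\Omega_j|^6)=O(2^{25j})$ such functions.

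Choose $k$-wise independent uniform vertices $u_1,\dots,u_t$ from a sample space of size $M^k$. Then choose $p_i\sim\sigma^0_{u_i}$ independently. Put $t_j=\lceil t2^{-j/2}\rceil$ and
$$h(v,W)=\sum_{j=1}^J\frac1{t_j}\sum_{i=1}^{t_j}A(u_i,v)\Delta_{j,W}(p_i).$$
The expectation of $h(v,W)$ is $h_{\sigma^*}(v,W)$. Since $t_j2^{-j}\ge1$, inequality (\ref{ros}) shows that the $j$th term deviates from its mean by
$$O\Big(\sqrt{2^{-j}/t_j}\Big)=O(2^{-j/4}\eps)$$
in $L_k$. Taking the maximum over $W$ costs a factor $O(2^{25j/k})=O(2^{j/8})$. The resulting sum over $j$ is $O(\eps)$. Averaging over $v$, we see that some outcome satisfies (\ref{guessh}).

The function $h$ is determined by the $u_i$ together with, for each $j$, at most $2t_j$ points of $\Omega_j$. The number of choices is at most
$$M^k\prod_j|\Omega_j|^{2t_j}=M^k2^{O(\sum_jjt_j)}=M^k2^{O(t)},$$
which proves the claim.

\smallskip
\emph{Guessing the edges.} The measure $\lambda_{\sigma^*}$ on $\Omega^2$ has known total mass $\EE A\le1$. Apply (V3) to its normalization and to the sets $\{(p,q):\kappa(p,q,s)=1\}$. It follows that we can list $|\Omega|^{O(\eps^{-2+c})}\le2^{O(t)}$ functions $d$ on $\Omega^2$, one of which satisfies $\|d-d_{\sigma^*}\|_\infty\le\eps$.

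\smallskip
\emph{The linear program.} For each triple of guesses, we look for a placement $\sigma$ on $\Omega$ such that
\begin{align}
\EE_v\max_W|h_\sigma(v,W)-h(v,W)|&\le C_2\eps,\label{lp1}\\
|\EE_{(v,q)\sim\sigma}h(v,W(q,s))-d(s)|&\le(C_2+1)\eps\qquad\text{for all }s\in\Omega^2.\label{lp2}
\end{align}
With one auxiliary variable per vertex, this is a linear program of size $(M/\eps)^{O(1)}$ in the unknowns $\sigma_v(p)$. We compute one solution of each feasible program and return the one with the least $F(A,\sigma)$.

Every placement satisfies $d_\sigma(s)=\EE_{(v,q)\sim\sigma}h_\sigma(v,W(q,s))$. Hence $\sigma^*$ is feasible for the correct guesses. For these guesses, (\ref{lp1}) and (\ref{lp2}) show that every solution has $\|d_\sigma-d_{\sigma^*}\|_\infty\le(2C_2+2)\eps$. Therefore
$$F(A,\sigma)-F(A,\sigma^*)=\sum_s\big(\lambda_\sigma(s)+\lambda_{\sigma^*}(s)\big)\big(d_\sigma(s)-d_{\sigma^*}(s)\big)=O(\eps),$$
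as required.
\end{proof}

It suffices to obtain an error of $O(\eps n^4)$ when $\eps=2^{-J}$. If $n<1/\eps$, we use (R) to list all order types of $n$ labeled points, and find an optimal drawing in time $2^{O(n\log n)}\le2^{O(t)}$. So assume that $n\ge1/\eps$.

\medskip
\noindent\textbf{The algorithm.}
\begin{enumerate}
\item Compute the partition of $V\times S$ from Lemma \ref{weak}, and its reduced graph $A^\circ$. One pass over all pairs of elements of $V\times S$ gives the edge weights.
\item Apply Lemma \ref{search} to $A^\circ$, which has $2^{O(t)}$ vertices. Round the probabilities of the resulting placement $\sigma^\circ$ to $O(\log(1/\eps))$ binary digits, changing $F$ by $O(\eps)$.
\item For $u\in V$, let $\sigma_u$ be the average over $\omega\in S$ of the distribution that $\sigma^\circ$ gives to the part containing $(u,\omega)$.
\item Return the drawing obtained from $\sigma$ by Lemma \ref{relax}(b).
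\end{enumerate}

By (\ref{reduced}), Lemma \ref{search}, and Lemma \ref{relax}(b),
$$F(G,\sigma)\le F(A^\circ,\sigma^\circ)+O(\eps)\le F(A^\circ)+O(\eps)\le\frac{8\lcr(G)}{n^4}+O(\eps).$$
So the drawing has $\lcr(G)+O(\eps n^4)$ crossing pairs.

The probabilities in Step 4 have $O(\log n)$ bits, and the coordinates have $2^{O(t)}+O(\log n)$ bits. The total time is thus $(\eps^{-O(1)}n^2+2^{O(t)}n)\log^{O(1)}n$. The inequality $xy\le x^2+y^2$ turns this into the bound in the theorem. For the last assertion, take $\eps=C_3/\sqrt{\log n}$ with a large constant $C_3$. This proves Theorem \ref{main}.\qed

\section{The hardness of approximation}\label{lower}

Optimal drawings of dense graphs are not understood well enough to build gadgets from them. Instead, we perturb the complete graph with all weights $1/2$. To first order, the effect of the perturbation is the value of a Gaussian optimization problem. We need only four qualitative properties of this value, listed in Lemma \ref{val}.

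Two ingredients come from hardness results for quadratic programs and operator norms. One is to encode labels by bounded linear functions on a cube (compare \cite{ABHKS,GRSW,BRS}). The other is to use random projections to measure Euclidean length (compare \cite{BGGLT}).

\medskip
\noindent\textbf{The Gaussian problem.} For a frame $P$ with uniform measure $\mu$, let $d(p,q)=\EE_s\kappa(p,q,s)$, where $s$ is uniform on $P^2$. Put $\chi(P)=\EE\,d(p,q)$ and $\chi^*=\inf_P\chi(P)$. By Lemma \ref{relax}, $\chi^*$ is approached by arbitrarily large frames, and
\begin{equation}\label{kn}
8\lcr(K_n)/n^4=\chi^*+O(1/n).
\end{equation}

A \emph{system} is a self-adjoint operator $B$ on $L_2(U)$ with $0\preceq B\preceq I$, where $U$ is a finite probability space with positive rational weights $w_u$. An \emph{assignment} to $P$ consists of distributions $\sigma_u^+,\sigma_u^-$ ($u\in U$) and $\nu$ on $P$ such that
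$$\tfrac14\EE_u(\sigma_u^++\sigma_u^-)+\tfrac12\nu=\mu.$$
It defines functions $U\to[-\frac12,\frac12]$ by
$$z^W(u)=\tfrac12\big(\sigma_u^+(W)-\sigma_u^-(W)\big),\qquad z_q=\EE_sz^{W(q,s)}.$$
As in Section \ref{reg}, the $z^W$ form a small set. Each $z_q$ lies in its convex hull. Let $g$ be a standard Gaussian vector in $L_2(U)$, and define
$$\Val(B,P)=\sup\EE\langle Bg,z_q\rangle.$$
The supremum is over all assignments and all couplings of $g$ with $q\sim\nu$. The independent coupling shows that $\Val(B,P)\ge0$.

\begin{lemma}\label{equi}
There is a nondecreasing function $\psi$, with $\psi(x)\to0$ as $x\to0$, such that the following holds for every system $B$. Let $f,f'$ be random vectors, jointly distributed with $g$, that take values in the convex hulls of two small sets. Then
$$\EE|\langle Bg,f\rangle|=O(1)\qquad\text{and}\qquad|\EE\langle Bg,f-f'\rangle|\le\psi(\EE\|f-f'\|^2).$$
\end{lemma}

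\begin{proof}
The first bound follows from Lemma \ref{chain}. Let $\Pi$ be the orthogonal projection onto the span of the $2^{-j}$-nets of the two sets. The Gaussian vector $(I-\Pi)Bg$ has covariance at most $I$ and is orthogonal to both nets. By Lemma \ref{chain}, it contributes $O(2^{-j/2})$ to the second expression. By Cauchy--Schwarz, $\Pi Bg$ contributes at most $(2^{D(j+1)+1}\EE\|f-f'\|^2)^{1/2}$. Optimize over $j$.
\end{proof}

A \emph{lift} is an isometry $\mathcal L:L_2(U)\to L_2(U')$ of the form $(\mathcal Lf)(u')=\zeta(u')f(\iota u')$, where $\iota:U'\to U$ is measure preserving and $\zeta:U'\to\{\pm1\}$.

\begin{lemma}\label{val}
There are absolute constants $c_0>0$ and $\theta\in(0,1/4)\cap\mathbb Q$ for which the following hold.
\begin{enumerate}
\item[(a)] If $\mathcal L^*B'\mathcal L=B$ for a lift $\mathcal L$, then $\Val(B',P)\ge\Val(B,P)$.
\item[(b)] For every $\delta>0$, the frames can be divided into finitely many classes so that $|\Val(B,P)-\Val(B,P')|\le\delta$ for all systems $B$ and all $P,P'$ in the same class.
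\item[(c)] If $|U|=1$ and $P$ is sufficiently large, then $\Val(I,P)\ge c_0$.
\item[(d)] For every $\beta>0$ there is $\beta'>0$ with the following property. Suppose that $\langle f,(I-B)f\rangle\ge\beta$ for all $f:U\to[-1,1]$ with $\|f\|^2\ge4\theta$. If $\Val(B,P)>c_0/2$, then $\Val(I,P)\ge\Val(B,P)+\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give $u'$ the two distributions of $\iota u'$, interchanged if $\zeta(u')=-1$. This replaces $z_q$ by $\mathcal Lz_q$. Let $g'$ be the sum of $\mathcal Lg$ and an independent standard Gaussian vector in the orthogonal complement of the image of $\mathcal L$. Then $\EE\langle B'g',\mathcal Lz_q\rangle=\EE\langle Bg,z_q\rangle$.

(b) Apply Lemma \ref{zone} with a small parameter $\delta_1$. This gives each frame a rounding map $\pi$ into a set $\Omega$ of size at most $K=K(\delta_1)$, whose points we number. Classify frames by $|\Omega|$, by the function $\kappa$ on $\Omega^4$, and by the distribution of $\pi p$, with each probability recorded to within $\delta_1/K$.

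If $P,P'$ are in the same class, their uniform points $p,p'$ can be coupled so that the rounded points have the same number with probability at least $1-\delta_1$. By (\ref{round4}), for four independent copies of $(p,p')$, the two values of $\kappa$ differ with probability at most $28\delta_1$.

Given an assignment to $P$ and a coupling of $g$ with $q$, replace every random point $p$ by a point drawn from the conditional distribution of $p'$ given $p$. This yields an assignment to $P'$ and a joint distribution of $(g,q,q')$. Both $\nu$ and $\frac12\EE_u(\sigma_u^++\sigma_u^-)$ are at most $2\mu$. Hence
$$\EE\|z_q-z'_{q'}\|^2\le\EE\|z_q-z'_{q'}\|_1\le4\cdot28\delta_1.$$
By Lemma \ref{equi} and symmetry, the two values differ by at most $\psi(112\delta_1)$.

(c) Since $K_5$ is not planar, among any five points some two segments with disjoint pairs of indices meet. There are $15$ such pairs of segments, so $\chi(P)\ge1/15$.

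Apply Lemma \ref{zone} with $\delta=1/100$, and assume that $|P|\ge100|Q|$. Divide $P$ into groups: the singletons of $Q$, and the nonempty intersections of $P$ with cells. Their number is at most an absolute constant $K$. Let $d(S,S')$ be the average of $d$ over $S\times S'$, and let $S,S'$ be the groups of two independent uniform points. A segment within a cell meets $s$ only if the cell meets a line containing $s$. So $\EE\,d(S,S)\le2/100$, and
$$\EE\big[2d(S,S')-d(S,S)-d(S',S')\big]\ge\tfrac2{15}-\tfrac4{100}>0.09.$$
Put $\alpha=1/(100K)$. Pairs involving a group of measure less than $\alpha$ contribute at most $0.04$. Hence the bracket is at least $0.05$ for some $S,S'$ of measure at least $\alpha$.

Let $f=\alpha(1_S/\mu(S)-1_{S'}/\mu(S'))$, and take $\sigma^\pm=(1\pm f)\mu$ and $\nu=\mu$. Draw $q$ from $\sigma^-$ if $g>0$, and from $\sigma^+$ otherwise. Then
$$\EE\,gz_q=-\EE|g|\cdot\EE_{p,q\sim\mu}f(p)f(q)d(p,q)\ge0.05\,\alpha^2\,\EE|g|=:c_0.$$

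(d) Take an assignment and a coupling $(g,q)$ whose value exceeds $c_0/2$ and is arbitrarily close to $\Val(B,P)$. Let $(g',q')$ be an independent copy, and put $f=z_{q'}-z_q$. Then $|\EE\langle Bg,f\rangle|>c_0/2$. By Lemma \ref{equi}, $\EE\|f\|^2\ge8\theta$ for an absolute constant $\theta>0$. Since $|f|\le1$, we have $\|f\|^2\ge4\theta$ with probability at least $4\theta$.

Let $B_1=(I-B^2)^{1/2}$, and let $h,h'$ be further independent standard Gaussian vectors. Then $\bar g=Bg+B_1h$ and $\bar g'=Bg'+B_1h'$ are standard Gaussian, and $\EE\langle\bar g,z_q\rangle=\EE\langle Bg,z_q\rangle$. Interchange $q$ and $q'$ whenever
$$Z:=\langle\bar g-\bar g',f\rangle>0.$$
An interchange increases $\langle\bar g,z_q\rangle+\langle\bar g',z_{q'}\rangle$ by $Z$. The rule is symmetric in the two copies, so the point now paired with $\bar g$ still has distribution $\nu$. Therefore
$$\Val(I,P)\ge\EE\langle Bg,z_q\rangle+\tfrac12\EE\max(Z,0).$$

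Write $Z=Z_1+Z_2$, where $Z_1=\langle B(g-g'),f\rangle$. By Lemma \ref{equi}, $\EE|Z_1|\le C_4$ for an absolute constant $C_4$. So, with probability at least $2\theta$, both $|Z_1|\le C_4/(2\theta)$ and $\|f\|^2\ge4\theta$. Conditioned on any such values of $(g,q,g',q')$, the variable $Z_2$ is a centered Gaussian with variance
$$2\langle f,(I-B^2)f\rangle\ge2\langle f,(I-B)f\rangle\ge2\beta.$$
Thus $\EE\max(Z,0)$ is at least a positive number that depends only on $\beta$.
\end{proof}

\noindent\textbf{Systems from games.} A \emph{game} $L$ is a bipartite multigraph without isolated vertices, with label sets $\Sigma,\Sigma'$ for its two sides and a map $\phi_e:\Sigma\to\Sigma'$ on each edge $e=ab$. A labeling satisfies $e$ if $\phi_e$ sends the label of $a$ to the label of $b$. The \emph{value} of $L$ is the largest fraction of edges satisfied by a labeling. In the product $L_1\otimes L_2$, the vertices, edges, and labels are pairs. Let $M_j$ be the game with $j$ disjoint edges and one label on each side.

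Fix $\gamma$. Call a game \emph{bad} if its label sets have size at most $7$ and its value is at most $1-\gamma/3$. The usual clause--variable game $L_\Phi$ has $3m$ edges. It has value $1$ in the first case of Theorem \ref{hard}, and is bad in the second. Let $\cG_r$ be the family of games $M_j\otimes L_1\otimes\dots\otimes L_r$, where $j\ge1$ and all $L_i$ are bad.

Dinur and Steurer \cite{DS} define a parameter $\|L\|$, lying between the value of $L$ and its square root, such that $\|L_1\otimes L_2\|^2\le\varphi(\|L_1\|^2)\|L_2\|^2$, where $\varphi(x)=2\sqrt x/(1+x)$. So games in $\cG_r$ have value at most $\varphi(1-\gamma/3)^{r/2}$. Fix $r^*$ for which this is at most $\theta$. From now on, all label sets have size at most $7^{r^*}$.

Let $U_L$ consist of all pairs $(a,\omega)$ with $\omega\in\{\pm1\}^\Sigma$ and $(b,\omega)$ with $\omega\in\{\pm1\}^{\Sigma'}$. To choose a random element, pick a uniform edge $ab$, take $a$ with probability $\theta$ and $b$ otherwise, and pick $\omega$ uniformly. A function $f$ on $U_L$ consists of a function $f_x$ on a cube for each vertex $x$. Let $f_x^{\rm lin}(\omega)=\sum_i\hat f_x(i)\omega_i$ be its Fourier part of degree one. For an edge $e=ab$, put
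$$\Psi_e(f)=\|f_a-f_a^{\rm lin}\|^2+\EE_\omega\big(f_a(\omega\circ\phi_e)-f_b(\omega)\big)^2.$$
Let $\Psi_L$ be the positive semidefinite operator with $\langle f,\Psi_Lf\rangle=\EE_e\Psi_e(f)$.

The weight of $(x,\omega)$ is proportional to the degree of $x$, and only the edges at $x$ involve this element. So $\|\Psi_L\|_{\infty\to\infty}$ is bounded in terms of $\theta$ and $r^*$. Fix a rational $\lambda>0$ with $\|\lambda\Psi_L\|_{\infty\to\infty}\le1$ for all $L$. Since $\Psi_L$ is self-adjoint, also $\|\lambda\Psi_L\|_{2\to2}\le1$. Hence
$$B_L=I-\lambda\Psi_L$$
is a system, and $\|B_L\|_{\infty\to\infty}\le2$.

\begin{lemma}\label{games}
(a) If $L$ has value $1$, then $\Val(B_{L\otimes\Gamma},P)\ge\Val(B_\Gamma,P)$ for all games $\Gamma$ and frames $P$.

(b) For every $U$ there is $j$ such that the identity on $L_2(U)$ satisfies $\Val(I,P)\le\Val(B_{M_j},P)$ for all $P$.

(c) There is $\beta>0$ such that $\langle f,(I-B_L)f\rangle\ge\beta$ for all $L\in\cG_{r^*}$ and all $f:U_L\to[-1,1]$ with $\|f\|^2\ge4\theta$.
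\end{lemma}

\begin{proof}
(a) Let $\ell$ be a labeling that satisfies every edge of $L$. The map
$$((x,x'),\omega)\mapsto(x',\omega(\ell(x),\cdot))$$
is measure preserving. The corresponding lift $\mathcal L$, with all signs $+1$, commutes with taking linear parts. Since $\phi_e(\ell(a))=\ell(b)$ on every edge $e=ab$ of $L$, we get $\Psi_{(e,e')}(\mathcal Lf)=\Psi_{e'}(f)$ for every edge $e'$ of $\Gamma$. So $\mathcal L^*B_{L\otimes\Gamma}\mathcal L=B_\Gamma$, and Lemma \ref{val}(a) applies.

(b) Let $j$ be a common denominator of the weights, and allot $jw_u$ edges of $M_j$ to $u$. For an endpoint $x$ of such an edge and $\omega=\pm1$, put $(\mathcal Lf)(x,\omega)=\omega f(u)$. Every $\Psi_e(\mathcal Lf)$ vanishes, so $\mathcal L^*B_{M_j}\mathcal L=I$.

(c) Let each vertex $x$ independently choose the label $i$ with probability
$$\pi_x(i)=\frac{|\hat f_x(i)|}{\max(1,\sum_{i'}|\hat f_x(i')|)},$$
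and an arbitrary label with the remaining probability. The edge $e=ab$ is satisfied with probability at least $P_e=\sum_i\pi_a(i)\pi_b(\phi_e(i))$. Hence $\EE_eP_e\le\theta$.

Suppose that $\Psi_e(f)=0$. Then $f_a$ and $f_b$ are linear and bounded by $1$, so the absolute values of the coefficients of each sum to at most $1$. Also $\hat f_b(i')=\sum_{\phi_e(i)=i'}\hat f_a(i)$. It follows that $P_e\ge\sum_{i'}\hat f_b(i')^2=\|f_b\|^2$.

The quantities $P_e$, $\Psi_e$, and $\|f_b\|^2$ are continuous in $(f_a,f_b)$, which ranges over a compact set, and there are finitely many possible maps $\phi_e$. So there is a constant $\Lambda$ such that always
$$\|f_b\|^2\le P_e+\theta+\Lambda\Psi_e(f).$$
Averaging over $e$ gives $\|f\|^2\le\theta+\EE_e\|f_b\|^2\le3\theta+\Lambda\langle f,\Psi_Lf\rangle$. Take $\beta=\lambda\theta/\Lambda$.
\end{proof}

A product of $r^*$ copies of $L_\Phi$ would be too large for our purpose. We show that one copy, multiplied by a suitable fixed game, is enough. For $0\le r\le r^*$, define
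$$v_r=\inf_{\beta_0>0}\ \sup\{\Val(B_L,P):L\in\cG_r,\ \chi(P)\le\chi^*+\beta_0\}.$$
These numbers are finite by Lemma \ref{equi}. Lemmas \ref{val}(c) and \ref{games}(b) give $v_0\ge c_0$. Lemmas \ref{val}(d) and \ref{games}(b),(c) give
$$v_{r^*}\le\max(c_0/2,\ v_0-\beta')<v_0.$$
Hence there is $r<r^*$ with $v_{r+1}<v_r$. Fix it, and put $\delta=(v_r-v_{r+1})/10$.

Choose $\Gamma_i\in\cG_r$ and frames $P_i$ with $\chi(P_i)\to\chi^*$ and $\Val(B_{\Gamma_i},P_i)\ge v_r-\delta$. Passing to a subsequence, we may assume that all $P_i$ lie in one class of Lemma \ref{val}(b). Then the single game $\Gamma=\Gamma_1$ satisfies
\begin{equation}\label{yes}
\Val(B_\Gamma,P_i)\ge v_r-2\delta\qquad\text{for all }i.
\end{equation}
Also fix $\beta_0>0$ such that
\begin{equation}\label{no}
\Val(B_L,P)\le v_{r+1}+\delta\qquad\text{whenever }L\in\cG_{r+1}\text{ and }\chi(P)\le\chi^*+\beta_0.
\end{equation}

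\noindent\textbf{From systems to graphs.} We next replace the Gaussian vector by a bounded one with few possible values.

\begin{lemma}\label{clt}
There is $m_0=m_0(\delta)\ge k$ with the following property. Let $B$ be a system with $\|B\|_{\infty\to\infty}\le2$ and all $w_u\le1/m_0$. Let $\xi(u)=\xi_u/\sqrt{w_u}$, where the $\xi_u$ are $m_0$-wise independent uniform signs. Then, for every assignment, $\xi$ and $g$ can be coupled so that
$$\EE\max_W|\langle B\xi-Bg,z^W\rangle|\le\delta.$$
\end{lemma}

\begin{proof}
By Khintchine's inequality, Lemma \ref{chain} applies to $B\xi$ with $\eta=O(1)$, as it does to $Bg$. So, at a cost of $\delta/2$, we may restrict $z^W$ to a net whose size depends only on $\delta$. The variables
$$\langle B\xi,z^W\rangle=\sum_u\xi_u\sqrt{w_u}\,(Bz^W)(u)$$
have the same bounded covariances as their Gaussian counterparts, and their coefficients are at most $m_0^{-1/2}$ in absolute value. Hence each mixed moment of fixed order differs from the Gaussian one by $o(1)$ as $m_0\to\infty$.

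Suppose there were counterexamples with $m_0\to\infty$. Pass to a subsequence along which the size of the net is constant and the covariance matrices converge. By the method of moments, the two random vectors indexed by the net then converge in distribution to the same Gaussian vector. Their second moments are bounded, so the $L_1$ transportation distance between them tends to zero. This gives the required coupling, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{hard}.} Let $L=L_\Phi\otimes M_{m_0}\otimes\Gamma$, $U=U_L$, and $B=B_L$. The weights of $U$ lie between $1/N$ and $1/m_0$, where $N$ is a constant multiple of $m$. Let $Y$ be a sample space of size $m^{O(1)}$ for the vector $\xi$ of Lemma \ref{clt}, and write $\xi^y$ for its value at $y\in Y$.

Take the vertex set $(U\times\{+,-\})\cup Y$, where $(u,\pm)$ has measure $w_u/4$ and $Y$ has total measure $1/2$. Define a symmetric function $A$ by
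$$A((u,\pm),y)=\pm(B\xi^y)(u)/\sqrt N,$$
and $A=0$ on all pairs within one side. Since $|\xi^y|\le\sqrt N$, we have $|A|\le2$. So
$$H=\tfrac12-\eta A$$
is a weighted graph for $0<\eta\le1/4$, and its average weight is $1/2$.

A placement $\sigma$ of $H$ that fills $P$ is the same as an assignment to $P$ together with a coupling of $y$ and $q\sim\nu$. For each segment $s$,
$$\EE_{(v,p),(v',p')\sim\sigma}A(v,v')\kappa(p,p',s)=\frac1{2\sqrt N}\EE\langle B\xi^y,z^{W(q,s)}\rangle.$$
By Lemma \ref{chain}, this is $O(1/\sqrt N)$ with an absolute constant, and so is $[A,A]_\sigma$. Averaging over $s$ gives $[A,1]_\sigma=\EE\langle B\xi^y,z_q\rangle/(2\sqrt N)$. Therefore
\begin{align*}
F(H,\sigma)&=\tfrac14\chi(P)-\eta[A,1]_\sigma+\eta^2[A,A]_\sigma\\
&=\tfrac14\chi(P)-\frac\eta{2\sqrt N}\big(\EE\langle B\xi^y,z_q\rangle+O(\eta)\big).
\end{align*}
Fix a rational $\eta$ so small that the term $O(\eta)$ is at most $\delta$ in absolute value. Using Lemma \ref{clt}, any coupling of $q$ with one of $y,g$ extends to a coupling with the other, and the two values differ by at most $\delta$. Consequently,
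\begin{equation}\label{transfer}
\Big|\inf_{\sigma\text{ fills }P}F(H,\sigma)-\tfrac14\chi(P)+\frac{\eta}{2\sqrt N}\Val(B,P)\Big|\le\frac{\eta}{2\sqrt N}\cdot2\delta.
\end{equation}

Fix a rational $\bar v$ with $v_{r+1}+4\delta\le\bar v\le v_r-5\delta$. Suppose that $\Phi$ is satisfiable. Apply Lemma \ref{games}(a), (\ref{yes}), and (\ref{transfer}) to $P_i$, and let $i\to\infty$. This gives
\begin{equation}\label{fyes}
F(H)\le\tfrac14\chi^*-\frac\eta{2\sqrt N}(\bar v+\delta).
\end{equation}
In the second case of the theorem, $L\in\cG_{r+1}$. Frames with $\chi(P)\le\chi^*+\beta_0$ are covered by (\ref{no}) and (\ref{transfer}). All other frames give $F(H,\sigma)\ge\frac14(\chi^*+\beta_0)-O(1/\sqrt N)$, which exceeds $\frac14\chi^*$ when $m$ is large. By Lemma \ref{relax}(a),
\begin{equation}\label{fno}
F(H)\ge\tfrac14\chi^*-\frac\eta{2\sqrt N}(\bar v-\delta).
\end{equation}

It remains to remove the weights. Choose a prime $\ell$ with $N^k\le\ell\le2N^k$. Approximate $H$ to within $2/\ell$ by a weighted graph $H'$ whose weights are multiples of $1/\ell$. Split each vertex $v$ into twins $(v,x)$, $x\in\mathbb F_\ell^2$, of equal measure. Let $H''$ join $(v,x)$ and $(v',x')$ exactly when the residue $x\cdot x'\in\{0,\dots,\ell-1\}$ is less than $\ell H'(v,v')$.

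Expand the indicator of this interval of residues in characters of $\mathbb F_\ell$. The constant term is $H'(v,v')$. By Parseval's identity, the other coefficients have absolute sum at most $\sqrt\ell$. Each nontrivial character of $x\cdot x'$ defines an operator of norm $1/\ell$. Hence $\|H''-H'\|_{2\to2}\le\ell^{-1/2}$. By (\ref{interp}) and Lemma \ref{count}, $F(H'')=F(H)+O(1/N)$.

The graph $H''$ has $m^{O(1)}$ vertices. Blow it up to $n\ge m^C$ vertices, with multiplicities as nearly proportional to the vertex measure as possible, and delete the loops. If $C$ is large, the resulting graph $G$ has at least $n^2/5$ edges, and Lemma \ref{relax}(b) gives
$$8\lcr(G)/n^4=F(H)+O(1/N).$$
Take $\tau=\lfloor\eta\bar vn^4/(16\sqrt N)\rfloor$. The theorem now follows from (\ref{kn}), (\ref{fyes}), and (\ref{fno}), because $N=\Theta(m)$.\qed

\medskip
\noindent\emph{Proof of Corollary \ref{opt}.} Running the assumed algorithm on $G$ and on $K_n$ distinguishes the two cases of Theorem \ref{hard} in time $n^{O(1)}$, provided that $2\eps(n)<c/\sqrt m$. For (ii), take $\log n=\lceil\beta_1m\rceil$ with an arbitrarily small constant $\beta_1>0$. For (i), take $\log n=\lceil m^{1/(1+\delta)}\rceil$. By Dinur's PCP theorem \cite{Di}, 3SAT with $m$ clauses reduces in polynomial time to the gap problem with $m\log^{O(1)}m$ clauses and a fixed $\gamma>0$. This proves (i).\qed

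\section{Concluding remarks}

Taking $n$ polynomial in $m$ in Theorem \ref{hard} shows that the term $2^{O(1/\eps^2)}$ in Theorem \ref{main} also has the right exponent. An algorithm with error $\eps n^4$ and running time $2^{O(\eps^{-2+\delta})}n^{O(1)}$ would imply the conclusion of Corollary \ref{opt}(i). Under the hypothesis used there, we do not exclude an improvement of the error $n^4/\sqrt{\log n}$ by a factor $(\log n)^{o(1)}$. By Corollary \ref{opt}(ii), any unbounded improvement would give a subexponential algorithm for the gap version of 3SAT.

The reduction in Theorem \ref{hard} uses finitely many constants, such as the game $\Gamma$ and the threshold $\bar v$. They depend only on $\gamma$, but our proof does not say how to compute them.

Two questions remain open. Can the error $O(n^4/\sqrt{\log n})$ also be achieved for the ordinary crossing number, improving on \cite{SP}? And what is the smallest edge density at which $\lcr(G)$ can be approximated within a factor $1+o(1)$ in polynomial time? We do not claim that the exponent $1/6$ obtained above is best possible.

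\end{document}
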